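\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\rmd{\mathrm{d}}
\newcommand\bra[1]{\langle #1|}
\newcommand\ket[1]{|#1\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
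\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Degenerate Sigma Functions of\\ Reducible and Non-Reduced Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the sigma function under an arbitrary flat degeneration of projective curves.
The limit curve may have any singularities and may be reducible or non-reduced.
The flows on the multi-component Sato Grassmannian are split into semisimple and nilpotent parts.
This expresses the limit of the sigma function, and every Taylor coefficient in the parameters of the family,
as a finite sum of products of derivatives of sigma functions of the normalized components.
A component of multiplicity $r$ contributes $r$ factors.
The formula of Bernatska, Enolski and Nakayashiki for a hyperelliptic curve with one node is the simplest case.
For a double curve we obtain a closed residue formula.
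\end{abstract}

\section{Introduction}

The multi-variate sigma function is a renormalization of Riemann's theta function which does not depend on a
homology basis \cite{KS,N2016}. It is well suited to degeneration problems, because it can have a limit when the
period matrix has none. The problem is to express this limit by functions belonging to non-singular curves.

Bernatska, Enolski and Nakayashiki \cite{BEN} solved this problem for a hyperelliptic curve of genus $g$ which acquires one node,
extending the genus two result of \cite{BL}. Their answer is a sum of two translates of the sigma function of genus $g-1$ with
exponential coefficients. Their idea, which we also use, is to take the limit in the Sato Grassmannian, where
it is an algebraic operation, and to return to sigma functions only at the end.

Several extensions have appeared since. Nakayashiki treated a one step degeneration of trigonal curves \cite{N2019} and related
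vertex operators to the creation of singular points \cite{N2023}. Agostini, \c{C}elik and Little studied
reduced curves whose theta function is a polynomial \cite{ACL}. For stable degenerations, which go back to \cite{Fay},
there are the variational formulas of Hu and Norton \cite{HN} and the results on tau and theta functions
of Ichikawa \cite{I} and Kodama \cite{Ko}. Recently Biswas and Hurtubise constructed a theta function for an irreducible singular curve
from that of its normalization \cite{BH}.

In all these works the limit curve is reduced. But the families of plane curves of a given degree, and of spectral curves of polynomial
matrices, contain curves with multiple components. Double curves, or ribbons, and sheaves on them are studied in \cite{BE,CK},
and they occur for Nahm's equations in \cite{Hi}. We know of no formula for the sigma function of such a curve in terms of
its components. The usual method describes the functions on a singular curve by finitely many linear conditions on the functions on
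its normalization. It does not apply here, since normalization kills an infinite dimensional space of nilpotent functions.

In this paper we treat every flat projective degeneration, and we do so to all orders in the parameters. Let $C_j$ be the normalizations
of the reduced components of the limit curve and $r_j$ their multiplicities. Let $\sigma_1,\dots,\sigma_r$ be the sigma functions of the $C_j$,
that of $C_j$ being listed $r_j$ times. We derive a formula (Theorem \ref{main}) which gives each Taylor coefficient of the sigma function of the family as
\begin{equation}\label{shape}
e^{Q(t)}\sum_{\alpha}\pi_\alpha(t)\,e^{\lambda_\alpha(t)}\prod_{a=1}^r
(\partial^{I_{\alpha a}}\sigma_a)(B_at+e_{\alpha a}).
\end{equation}
The sum is finite, the $\pi_\alpha$ are polynomials, $\lambda_\alpha$ and $B_a$ are linear, and $Q$ is quadratic.
The higher coefficients matter even for the limit problem. On a reducible or non-reduced curve the constant term may vanish identically,
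and then the first non-zero coefficient is the limit (Corollary \ref{unique}).

The method is as follows. We replace the limit curve by the disjoint union of $r_j$ copies of each $C_j$.
The Jordan decomposition splits a flow into an ordinary Krichever flow on this non-singular curve and a nilpotent flow which mixes the copies.
The nilpotent flow acts on the Fock space by polynomials (Lemma \ref{nilpotent}). After this, only finitely many linear conditions remain.
An infinitesimal neighborhood of the limit curve in the family is again a non-reduced curve, and so the same argument gives all orders.
No limit of periods has to be computed.

The link between tau and theta functions of a non-singular curve which we need (Proposition \ref{boson}) is essentially known
\cite{Fay,SW,KNTY,N2010}; see \cite{Du} for non-singular spectral curves of polynomial matrices.
We include a proof because we use its exact dependence on the times.

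Section 2 sets up the Sato Grassmannian over an Artin ring. In section 3 we attach a tau function to a family of curves and decompose it.
Section 4 expresses the resulting terms by sigma functions. The main theorem is proved in section 5, where we also recover the formula of \cite{BEN}.
In section 6 we give a closed formula for a double curve of any genus and write it out with Weierstrass functions in genus three.

\section{Multi-component Sato Grassmannian and tau function}

In this section we fix notation for the fermionic description of the Sato Grassmannian \cite{SS,DJKM,KL}.

Let $R$ be a finite dimensional commutative local $\C$-algebra with maximal ideal $\fm$. Flat $R$-modules are free. Set
\[
V=R((z))^n,\qquad \Lambda=R[[z]]^n,\qquad e_{nk+a}=z^k\varepsilon_a\quad(0\le a<n),
\]
where $\varepsilon_a$ is the standard basis. Let $V^*$ be the module of $R$-linear forms which vanish on some $z^k\Lambda$,
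and $e_i^*\in V^*$ the coefficient of $e_i$.
A submodule $L$ is a {\it lattice} if, for some $k$, we have $z^k\Lambda\subset L\subset z^{-k}\Lambda$ and $z^{-k}\Lambda/L$ is free.
A {\it colattice} is a submodule complementary to a lattice. Colattices are the $R$-valued points of the Sato Grassmannian.

The Clifford algebra is generated by $\psi(v)$ and $\psi^*(\varphi)$, linear in $v\in V$ and $\varphi\in V^*$, with
\[
\psi(v)^2=\psi^*(\varphi)^2=0,\qquad \psi(v)\psi^*(\varphi)+\psi^*(\varphi)\psi(v)=\varphi(v).
\]
We write $\psi^*(\varphi_1\wedge\dots\wedge\varphi_m)=\psi^*(\varphi_m)\cdots\psi^*(\varphi_1)$.
For a lattice $L$ let $\FF_L$ be the right module generated by $\bra L$ with the relations
\begin{equation}\label{vac}
\bra L\psi(L)=0,\qquad \bra L\psi^*(L^\perp)=0.
\end{equation}
Put $\FF=\FF_\Lambda$ and $\bra 0=\bra\Lambda$. The module $\FF$ has a basis $\bra M$ indexed by Maya diagrams, that is, subsets
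$M=\{m_1>m_2>\cdots\}$ of $\Z$ whose symmetric difference with $\Z_{<0}$ is finite. It is dual to the wedges
$e_{m_1}\wedge e_{m_2}\wedge\cdots$. A linear form on $\FF$ is called a ket.

\begin{lemma}\label{fock}
(i) For every lattice $L$ we have $\FF_L\simeq\FF$, and the solutions of (\ref{vac}) in $\FF$ are the multiples of $\bra L$.
If $L\subset L'$ are lattices and $\chi_1,\dots,\chi_m\in L^\perp$ give an isomorphism $L'/L\simeq R^m$, then
$\bra L=\bra{L'}\psi^*(\chi_1\wedge\dots\wedge\chi_m)$ up to a unit.

\noindent
(ii) For a colattice $W$ the kets killed by $\psi(W)$ and $\psi^*(W^\perp)$ form a free module with one generator $\ket W$.
If $W\subset W'$ are colattices and $\varphi_1,\dots,\varphi_m\in W^\perp$ give an isomorphism $W'/W\simeq R^m$, then
$\ket W=\psi^*(\varphi_1\wedge\dots\wedge\varphi_m)\ket{W'}$ up to a unit.
\end{lemma}

\begin{proof}
(i) Take $v_i\in L'$ dual to the $\chi_i$. Right multiplications by $\psi^*(\chi_1\wedge\dots\wedge\chi_m)$ and by
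$\psi(v_1)\cdots\psi(v_m)$ are mutually inverse bijections between the solutions of (\ref{vac}) for $L'$ and for $L$, in any module.
Hence $\FF_L\simeq\FF_{L'}$. Any two lattices lie in a third one, with free quotients. So it remains to solve (\ref{vac}) for $L=\Lambda$, which is immediate in the basis $\bra M$.

(ii) If $V=W\oplus L$, then $\FF=\bra L\cdot\bigwedge(W\oplus W^\perp)$. A ket with the stated property is therefore determined by its value on
$\bra L$, and this value is arbitrary. The second assertion is proved as in (i).
\end{proof}

Let $\Pi$ be the projection onto the span of the $e_i$, $i<0$, along $\Lambda$. For $h\in{\rm Mat}_n(R((z)))$ with $he_j=\sum_i h_{ij}e_i$ define
\[
\widehat h=\sum_{j\in\Z}\bigl(\psi(he_j)\psi^*(e_j^*)-e_j^*(\Pi he_j)\bigr).
\]
The sum is finite on each vector of $\FF$. Explicitly
\begin{equation}\label{action}
\bra M\widehat h=\sum_{i\in M,\,j\notin M}\pm h_{ij}\bra{(M\setminus\{i\})\cup\{j\}}
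+\Bigl(\sum_{0\le i\in M}h_{ii}-\sum_{0>i\notin M}h_{ii}\Bigr)\bra M .
\end{equation}
We have the standard relations
\begin{equation}\label{comm}
[\widehat h,\psi(v)]=\psi(hv),\quad [\widehat h,\psi^*(\varphi)]=-\psi^*(\varphi h),\quad
[\widehat h_1,\widehat h_2]=\widehat{[h_1,h_2]}+\Res\tr(h_1\rmd h_2).
\end{equation}
Suppose $V=W\oplus L$ and let $\Pi_{W,L}$ be the projection onto $W$. Decomposing $v$ we get
$\bra L\psi(v)\psi^*(\varphi)\ket W=\varphi(\Pi_{W,L}v)\langle L|W\rangle$. Therefore
\begin{equation}\label{trace}
\bra L\widehat h\ket W=\Tr\bigl((\Pi_{W,L}-\Pi)h\bigr)\langle L|W\rangle,
\end{equation}
where $\Tr$ is the sum of the finitely many non-zero diagonal entries.

Denote by $\delta(M)$ the number of elements of the symmetric difference of $M$ and $\Z_{<0}$, and by $|M|$ the sum of $|i+\frac12|$ over
these elements. Then
\begin{equation}\label{energy}
\delta(M)^2\le 4|M|.
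\end{equation}
The term $(i,j)$ of (\ref{action}) changes $|M|$ by $j-i$, which is bounded above by a constant depending only on the order of the pole of $h$.

A {\it frame} is a sequence $w_j=\sum_i\xi_{ij}e_i$, $j\ge1$, linearly independent modulo $\fm$, such that
$w_j=e_{-j}+\sum_{i>-j}\xi_{ij}e_i$ for large $j$. Its Pl\"ucker coordinates are $\xi_M=\det(\xi_{m_i,j})$, for $M$ with $m_j=-j$ for large $j$.
At least one of them is a unit. The span $W$ of the frame is a colattice, and we normalize $\ket W=w_1\wedge w_2\wedge\cdots$, so that $\langle M|W\rangle=\xi_M$.
For $h=\sum_{i=1}^g t_ih_i$ the tau function is
\[
\tau(t)=\bra 0e^{\widehat h}\ket W\in R[[t]].
\]
If $n=1$ and $h_i=z^{-i}$, this is Sato's series $\sum\xi_\lambda s_\lambda(t)$.

\section{Tau functions of families of curves}

In this section we attach a tau function to a family of curves. We then rewrite its Taylor expansion at one member in terms of a non-singular curve.

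\subsection{The frame of a family}\label{family}

Let $S$ be a polydisc with coordinates $s$ and center $0$. We shrink $S$ when necessary. Our data are the following.
\begin{itemize}
\item A flat projective family of curves $\cX\to S$, with fibers $X_s$.
\item A coherent sheaf $\cF$ on $\cX$, flat over $S$, whose fibers $F_s$ have Euler characteristic zero and no non-zero subsheaf with finite support.
\item A finite map $x:\cX\to\PP^1\times S$ over $S$. We put $z=1/x$.
\item Sections $h_1,\dots,h_g$ of $(x_*\cO_{\cX})[z^{-1}]$ near $(z,s)=(0,0)$.
\end{itemize}
Nothing else is assumed about $X_0$. The map $x$ always exists: take the ratio of two sections of a relatively very ample bundle without common zero on $X_0$.

The sheaf $\cE=x_*\cF$ is flat over $S$ with torsion free fibers. Hence it is a vector bundle, of rank $n$ say. Fix a basis $\varepsilon_a$ of $\cE$ near $(z,s)=(0,0)$.
Then sections of $\cE$ become vectors of Laurent series and the $h_i$ become commuting matrices.

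Take $N$ with $H^1(\PP^1,\cE_0(N\infty))=0$. By base change the sections of $\cE(N\infty)$ have a basis $w_1,\dots,w_{nN}$ over $\cO_S$.
For the same reason there are sections $w_j\equiv e_{-j}$ mod $z^{-N}\Lambda$ of $\cE((N+1)\infty)$ for $nN<j\le nN+n$.
Put $w_{j+n}=z^{-1}w_j$ for $j>nN$. For each $s$ this is a frame of $H^0(\PP^1,\cE_s(*\infty))$.
We denote its tau function by $\tau(t;s)$.

\begin{lemma}\label{conv}
The series $\tau(t;s)$ defines a holomorphic function on $\C^g\times S$.
\end{lemma}

\begin{proof}
Below the constants $c_i$ are independent of $s$. Up to shifts the frame has finitely many columns. So for small $\rho>0$ we have
$\sum_i|\xi_{ij}|\rho^{i+j}\le c_1$ for all $j$, with $c_1\ge1$. The determinant $\xi_M$ has size at most $|M|+nN$, and $|M|=\sum(m_j+j)$.
Bounding it by the product of the column sums gives $|\xi_M|\rho^{|M|}\le c_1^{|M|+nN}$. After decreasing $\rho$ we have $|\xi_M|\le c_2\rho^{-|M|}$.

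Put $\|\sum\beta_M\bra M\|=\sum|\beta_M|\rho^{-|M|}$ and $H_l=\max_{i-j=l}|h_{ij}|$. For small $\rho$ we have $\sum_l(1+|l|)H_l\rho^l\le c_3|t|$.
There are at most $|l|+\delta(M)$ terms with $i-j=l$ in (\ref{action}). Hence
\[
\|\bra M\widehat h\|\le c_3|t|\,(1+\delta(M))\,\|\bra M\|.
\]
By (\ref{energy}) every $M$ occurring in $\bra0\widehat h^k$ satisfies $\delta(M)\le c_4\sqrt k$. Thus
$|\bra0\widehat h^k\ket W|\le c_2(c_5|t|\sqrt k)^k$, and the exponential series converges locally uniformly.
\end{proof}

\subsection{Degeneration}\label{degen}

Fix $\mu\ge0$ and take
\[
R=\cO_{S,0}/(s)^{\mu+1}.
\]
Reduce the frame to $R$ and let $W\subset V$ be its span. The corresponding tau function is the Taylor polynomial of degree $\mu$ of $\tau(t;s)$ in $s$.
The module $W$ is finitely generated over $\C[x]$. Put $U=W\otimes_{\C[x]}\C(x)$, so that $V=U\otimes_{\C(x)}\C((z))$.

Let $A$ be the stalk of $x_*\cO_{\cX}\otimes R$ at the generic point of $\PP^1$. It is a finite dimensional $\C(x)$-algebra acting on $U$.
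If $\fn$ is its nilradical, then $K=A/\fn=\bigoplus_j\C(C_j)$, where the $C_j$ are the normalizations of the reduced irreducible components of $X_0$.
Since $K$ is separable over $\C(x)$, Hensel's lemma lifts it uniquely to a $\C(x)$-subalgebra of $A$. Thus $A=K\oplus\fn$, and accordingly
\begin{equation}\label{jordan}
h=f+\nu,\qquad f=\sum t_if_i,\quad \nu=\sum t_i\nu_i .
\end{equation}
Here $f$ is just the pullback of $h|_{s=0}$ to the $C_j$. It is a meromorphic germ at each point over $x=\infty$.

Let $r_j$ be the length of $F_0$ at the generic point of the $j$-th component, and $r=\sum r_j$. Define the non-singular curve
\[
Y=Y_1\sqcup\dots\sqcup Y_r
\]
as the disjoint union of $r_j$ copies of each $C_j$. Let $Y_\infty$ be the set of its points over $x=\infty$.
Choose a theta characteristic on each $C_j$ and denote the resulting line bundle on $Y$ by $\Delta$.

\begin{lemma}\label{split}
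There is an $R\otimes K$-linear isomorphism
\[
U\simeq R\otimes\{\text{meromorphic sections of $\Delta$ on $Y$}\}
\]
such that, modulo $\fm$, the ideal $\fn$ sends sections on $Y_a$ to sections on $\bigsqcup_{b>a}Y_b$.
\end{lemma}

\begin{proof}
Let $U_j$ be the summand of $U$ belonging to $K_j=\C(C_j)$. It is flat over $R$, and $U_j/\fm U_j$ has dimension $r_j$ over $K_j$.
The elements of $\fn$ act on this space as commuting nilpotent operators. Choose a basis in which they are strictly triangular and lift it to $U_j$.
The resulting map $(R\otimes K_j)^{r_j}\to U_j$ is an isomorphism modulo $\fm$. Since $\fm$ is nilpotent and $U_j$ is flat, it is an isomorphism.
Finally identify $K_j$ with the meromorphic sections of $\Delta$ on $C_j$ by choosing one non-zero section.
\end{proof}

Take local coordinates $z_P$ at the points $P\in Y_\infty$, the same on all copies of a point. Lemma \ref{split} gives a second presentation
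\begin{equation}\label{second}
V=\bigoplus_{P\in Y_\infty}R((z_P))\sqrt{\rmd z_P},
\end{equation}
in which $f$ and $\nu$ are again matrices of Laurent series. By Lemma \ref{fock} (i) both presentations have the same Fock module.
We write $\widetilde h$ and $\widetilde\Pi$ for the operators $\widehat h$ and $\Pi$ formed with (\ref{second}).
The difference $\widehat h-\widetilde h$ commutes with the Clifford algebra, so it is a scalar.
We have $\bra0\widehat h\ket{\Pi V}=0$, and $\bra0\widetilde h\ket{\Pi V}$ is given by (\ref{trace}) in the presentation (\ref{second}). Together with (\ref{comm}) this yields
\begin{equation}\label{factor}
e^{\widehat h}=e^{\ell(t)+\gamma(t)}e^{\widetilde\nu}e^{\widetilde f},\qquad
\ell(t)=\Tr\bigl((\widetilde\Pi-\Pi)h\bigr),\quad \gamma(t)=\tfrac12\Res\tr(f\,\rmd\nu).
\end{equation}
Both traces are computed in (\ref{second}). By triangularity $\gamma\equiv0$ mod $\fm$.

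\begin{lemma}\label{nilpotent}
For every $\beta\in\FF$ the series $\beta e^{\widetilde\nu}$ is a polynomial in $t$.
\end{lemma}

\begin{proof}
We use the Maya diagrams of (\ref{second}). Write $\nu_i=\nu_i'+\nu_i''$, where $\nu_i'$ has complex coefficients and $\nu_i''$ has coefficients in $\fm$.
Let $n_a(M)$ be the charge of $M$ on $Y_a$. This is the number of $i\ge0$ in $M$ minus the number of $i<0$ not in $M$, counting only indices which belong to $Y_a$.
By Lemma \ref{split} and (\ref{action}), each $\widetilde{\nu_i'}$ lowers $\sum_a a\,n_a(M)$ by at least one. Also $|\sum_a a\,n_a(M)|\le r\delta(M)$.
So after applying $k$ of these operators to a fixed vector, every diagram which occurs satisfies
\[
\delta(M)\ge k/r-O(1),\qquad |M|=O(k).
\]
For large $k$ this contradicts (\ref{energy}). Hence each vector is killed by all sufficiently long words in the $\widetilde{\nu_i'}$.

It follows by induction on $l$ that only finitely many words in the $\widetilde{\nu_i'}$ and $\widetilde{\nu_i''}$ with exactly $l$ letters of the second kind are non-zero on $\beta$.
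Words with $l>\mu$ vanish because $\fm^{\mu+1}=0$.
\end{proof}

\subsection{Decomposition of the tau function}\label{decomp}

Let $D=\sum N_PP$ be a divisor on $Y$, of degree $d_a\ge0$ on $Y_a$, and put $d=\sum d_a$. Define a colattice and a lattice by
\[
W_D=R\otimes H^0(Y,\Delta(D+*Y_\infty)),\qquad
\Lambda_D=\bigoplus_{P\in Y_\infty}z_P^{-N_P}R[[z_P]]\sqrt{\rmd z_P}.
\]
Take $D$ so large that $W\subset W_D$ and $\Lambda\subset\Lambda_D$.

Both $W$ and $W_D$ are finitely generated over $\C[x]$ and span $U$. So $W_D/W$ is killed by a non-zero polynomial in $x$.
Since $W/\fm W$ is torsion free over $\C[x]$, it injects into $W_D/\fm W_D$. Therefore $W_D/W$ is free over $R$, of rank $m$ say.
Thus $W$ is cut out in $W_D$ by $m$ forms $\varphi_i$ as in Lemma \ref{fock} (ii), and each of them is an $R$-linear combination of finitely many Laurent
coefficients at points of $Y\setminus Y_\infty$. Extend them to $V$ by zero on a lattice complementary to $W_D$ and set
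\begin{equation}\label{phi}
\varphi=\varphi_1\wedge\dots\wedge\varphi_m .
\end{equation}

Comparison of Euler characteristics shows that $\Lambda_D/\Lambda$ has rank $d-m$. By Lemma \ref{nilpotent} only finitely many Maya diagrams occur in
$\bra0e^{\widetilde\nu}$. Hence, after enlarging $D$ on $Y_\infty$, we can write
\begin{equation}\label{chi}
\bra0e^{\widetilde\nu}=\bra{\Lambda_D}\psi^*(\chi(t)).
\end{equation}
Here $\chi(t)$ is a finite $R[t]$-linear combination of wedge products of $d-m$ Laurent coefficients at points of $Y_\infty$.
We write $\chi(t)e^f$ for the result of composing every factor with $e^f$.

By (\ref{comm}) we have $\psi^*(\chi)e^{\widetilde f}=e^{\widetilde f}\psi^*(\chi e^f)$. Combining this with (\ref{factor}), (\ref{chi}) and
Lemma \ref{fock} (ii) we obtain

\begin{theorem}\label{taurel}
There is a unit $c$ of $R$ such that, modulo $(s)^{\mu+1}$,
\[
\tau(t;s)\equiv c\,e^{\ell(t)+\gamma(t)}\bra{\Lambda_D}e^{\widetilde f}\psi^*\bigl(\varphi\wedge\chi(t)e^f\bigr)\ket{W_D}.
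\]
\end{theorem}

\section{Matrix elements in terms of sigma functions}

The matrix element in Theorem \ref{taurel} belongs to the non-singular curve $Y$. In this section we compute it.
It is $R$-linear in the argument of $\psi^*$, so we may take $R=\C$.

\subsection{Sigma function of a compact Riemann surface}

Let $C$ be a component of $Y$ and $C_\infty=C\cap Y_\infty$. Choose a canonical homology basis. Let $\rmd u$ be the vector of normalized holomorphic differentials,
$u(p)$ the Abel map, $\theta[\Delta]$ the theta function with the half-integer characteristic of $\Delta$, and $E_0$ the prime form \cite{Fay}.
For a symmetric bilinear form $\kappa$ write $\kappa(u)=\kappa(u,u)$ and put
\[
\sigma(u)=e^{\frac12\kappa(u)}\theta[\Delta](u),\qquad E(p,p')=e^{\frac12\kappa(u(p)-u(p'))}E_0(p,p').
\]
The choice of $\kappa$ amounts to the choice of the bidifferential $\rmd_p\rmd_{p'}\log E(p,p')$.
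Up to a constant factor and a linear change of variables, $\sigma$ is the sigma function belonging to $\Delta$ and this bidifferential \cite{KS,N2016}.
It is even or odd. In genus zero $\sigma=1$. In a local coordinate
\begin{equation}\label{prime}
E(p,p')\sqrt{\rmd z}\sqrt{\rmd z'}=(z-z')\bigl(1+O((z-z')^2)\bigr).
\end{equation}

For meromorphic germs $f$ at $C_\infty$ define
\begin{equation}\label{uJq}
u(f)=\Res f\,\rmd u,\qquad J_f(P)=-\Res_p f(p)\,\rmd_p\log E(p,P),\qquad q(f)=-\Res f\,\rmd J_f ,
\end{equation}
where each $\Res$ is the sum of the residues at $C_\infty$ and $E$ is trivialized there by the coordinates.
On $C\setminus C_\infty$ the function $J_f$ is an Abelian integral of the second kind.
By (\ref{prime}), $J_f-f$ extends holomorphically to each $P\in C_\infty$, and its value there is the number $J_f(P)$ given by (\ref{uJq}).
For $\kappa=0$ the $\mathfrak a$-periods of $J_f$ vanish and the $\mathfrak b$-periods are $-2\pi i\,u(f)$. A general $\kappa$ adds
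$\kappa(u(f),u(P))$ and a constant to $J_f(P)$, and it subtracts $\kappa(u(f))$ from $q(f)$.
We fix lifts of points to the universal cover and extend $u$ and $J_f$ linearly to divisors.

For $D=\sum N_PP$ of degree $d\ge0$ on $C$ put $Z=p_1+\dots+p_d-D$ and
\begin{equation}\label{Phi}
\Phi_D(f;p_1,\dots,p_d)=e^{\frac12q(f)-J_f(Z)}\,\sigma\bigl(u(f)+u(Z)\bigr)\,
\frac{\prod_{i<j}E(p_i,p_j)}{\prod_{i,P}E(p_i,P)^{N_P}} .
\end{equation}
The multipliers of $\sigma$, $E$ and $e^{-J_f}$ cancel, so this is a section of $\Delta(D)$ on $C\setminus C_\infty$ in each $p_i$.
It is antisymmetric, and in each variable its expansion in $t$ belongs to
\[
\mathcal B=W_D[[t]]\cap e^{-f}\Lambda_D[[t]].
\]
We identify $b_1\wedge\dots\wedge b_d$ with $\det(b_k(p_i))$, so that $\Phi_D(f)\in(\bigwedge^dW_D)[[t]]$. We use the pairing
$\langle\varphi_1\wedge\dots\wedge\varphi_d,b_1\wedge\dots\wedge b_d\rangle=\det(\varphi_i(b_k))$.
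Letting the last variable tend to $P$ in (\ref{Phi}) we get

\begin{lemma}\label{descent}
Let $\lambda_P$ be the leading coefficient at $P$ of sections of $\Delta(D+P)$, composed with $e^f$ if $P\in C_\infty$.
The contraction of $\Phi_{D+P}(f)$ with $\lambda_P$ is $\Phi_D(f)$ times a non-zero constant independent of $f$.
\end{lemma}

For a divisor $D$ on $Y$ with restrictions $D_a$ to $Y_a$ we set
\begin{equation}\label{wedge}
\Phi_D(f)=\Phi_{D_1}(f)\wedge\dots\wedge\Phi_{D_r}(f).
\end{equation}

\subsection{The matrix element corresponding to a divisor}

\begin{prop}\label{boson}
There is a constant $c\ne0$, independent of $t$, such that for all $\varphi_1,\dots,\varphi_d\in V^*[[t]]$
\[
\bra{\Lambda_D}e^{\widetilde f}\psi^*(\varphi_1\wedge\dots\wedge\varphi_d)\ket{W_D}
=c\,\langle\varphi_1\wedge\dots\wedge\varphi_d,\Phi_D(f)\rangle .
\]
\end{prop}

\begin{proof}
By Lemmas \ref{fock} and \ref{descent} the assertion for $D+P$ implies that for $D$. So we may assume that $d_a$ is at least the genus of $Y_a$.
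We write the proof for connected $Y$. In general one makes the same choices on each component, and the trace below is the sum over the components.

By Jacobi inversion there are distinct points $p^0_1,\dots,p^0_d$, outside $Y_\infty$ and the support of $D$, such that $\sigma(u(Z))\ne0$ for $Z=\sum p_k^0-D$.
Let $W'\subset W_D$ consist of the sections vanishing at these points. Since $\Delta(-Z)$ has no cohomology, $V=W'\oplus\Lambda_D$. Hence
\begin{equation}\label{direct}
V[[t]]=W'[[t]]\oplus e^{-f}\Lambda_D[[t]] .
\end{equation}
It follows that $\mathcal B$ has a basis $b_k$ with $b_k(p^0_l)=\delta_{kl}$, and that
\[
\Phi_D(f)=\Phi_D(f;p^0_1,\dots,p^0_d)\,b_1\wedge\dots\wedge b_d .
\]
The $b_k$ are independent of $t$ modulo $W'[[t]]$, so we may normalize $\ket{W'}$ by $\ket{W_D}=\psi(b_1)\cdots\psi(b_d)\ket{W'}$.
Each $\psi(b_k)$ kills $\bra{\Lambda_D}e^{\widetilde f}$. Moving them to the left, we find that the matrix element equals $\det(\varphi_i(b_k))\,T$, where
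$T=\bra{\Lambda_D}e^{\widetilde f}\ket{W'}$. It remains to prove
\begin{equation}\label{T}
T={\rm const}\cdot e^{\frac12q(f)-J_f(Z)}\sigma(e),\qquad e=u(f)+u(Z).
\end{equation}

Put $G(p)=\exp(-J_f(p))\prod_kE(p,p^0_k)\prod_PE(p,P)^{-N_P}$ and
\[
\cS(p,p')=\frac{\sigma(e+u(p)-u(p'))}{\sigma(e)E(p,p')}\,\frac{G(p)}{G(p')} .
\]
Consider the operator $v\mapsto\sum_{P\in Y_\infty}\Res_{p'=P}\cS(p,p')v(p')$. It kills $e^{-f}\Lambda_D[[t]]$, because there $v/G$ is regular at $Y_\infty$.
It is the identity on $W'[[t]]$ by the residue theorem, the only other pole being $p'=p$.
So it is the first projection $\Pi_f$ of (\ref{direct}). The kernel of $\widetilde\Pi$ is $1/(z_P-z_P')$ on each summand of (\ref{second}).
By (\ref{prime}) the difference of the two kernels restricts on the diagonal to
\[
\sum_i\partial_i\log\sigma(e)\,\rmd u_i+\rmd\log G .
\]
Let $\vartheta=\sum t_i\partial/\partial t_i$. The derivation of (\ref{trace}) applies to (\ref{direct}) and gives, with (\ref{uJq}),
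\[
\vartheta\log T=\Tr\bigl((\Pi_f-\widetilde\Pi)f\bigr)=\sum_iu_i(f)\,\partial_i\log\sigma(e)+q(f)-J_f(Z).
\]
Since $u(f)$ and $J_f$ are linear in $t$ and $q(f)$ is quadratic, this is (\ref{T}).
\end{proof}

\section{Degeneration of the sigma function of a family}

In this section we identify $\tau(t;s)$ with the sigma function on the non-singular fibers and derive the main formula.

\subsection{Normalization}

Assume now that there is a dense set $S^\circ\subset S$ with the following property. For $s\in S^\circ$ the curve $X_s$ is non-singular and connected of genus $g$,
the sheaf $F_s$ is invertible, and the polar parts of $h_1,\dots,h_g$ give a basis of $H^1(X_s,\cO)$.
The last condition says that $t\mapsto u(h)$ is an isomorphism.
Then $r_j$ is the multiplicity of the $j$-th component of $X_0$. Indeed, near a general point of $\PP^1\times\{0\}$, every section of $x_*\cO_{\cX}$ has by
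continuity the same characteristic polynomial on $x_*\cF$ as on $x_*\cO_{\cX}$.

\begin{remark}\label{onepar}
Such data exist for every flat projective family over a disc whose fibers for $s\ne0$ are non-singular and connected, and for every coherent sheaf which is invertible of
degree $g-1$ for $s\neq0$. One replaces $x_*\cF$ by its double dual, which is a vector bundle and still an $x_*\cO_{\cX}$-module. This changes nothing for $s\ne0$.
For the $h_i$ one takes representatives of a basis of the first direct image of $\cO_{\cX}$ on $S$ modulo torsion.
\end{remark}

Let $s\in S^\circ$ and write $F_s=\Delta(D_s)$ with $\deg D_s=0$. Apply (\ref{factor}) and Proposition \ref{boson} to this fiber, with $Y=X_s$ and $d=0$. We get
\begin{equation}\label{smooth}
\tau(t;s)=c_s\,e^{\lambda_s(t)+\frac12q(h)}\,\sigma_{X_s}\bigl(u(h)-u(D_s)\bigr),
\end{equation}
with $c_s\ne0$ and $\lambda_s$ linear.

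\begin{definition}\label{defsigma}
Let $\cN(t;s)$ be a polynomial of degree at most two in $t$ with coefficients holomorphic on $S$. The sigma function of the family with the normalization $\cN$ is
\[
\sigma(t;s)=e^{-\cN(t;s)}\tau(t;s).
\]
\end{definition}

For $s\in S^\circ$ exactly one bidifferential on $X_s$ makes $\frac12q(h)$ equal to the quadratic part of $\cN$.
By (\ref{smooth}), $\sigma(t;s)$ is then the sigma function of $X_s$ for this bidifferential, translated by the class of $F_s$, up to a factor $c\,e^{\rm linear}$.
The fundamental sigma functions of hyperelliptic curves and of $(n,s)$ curves are obtained for $F_s=\cO((g-1)\infty)$, after a unitriangular change of variables.
This is the theorem of \cite{N2010} on which \cite{BEN} is based.
Corollary \ref{unique} will show that nothing is lost by requiring $\cN$ to be holomorphic.

\subsection{Formula for the degenerate sigma function}

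We denote by $\sigma_a$, $u_a$, $q_a$ the quantities of section 4 for the component $Y_a$.

\begin{theorem}\label{main}
Let $\sigma(t;s)$ be the sigma function of a flat projective family with arbitrary special fiber $X_0$.
Let $Y=Y_1\sqcup\dots\sqcup Y_r$ consist of the normalized components of $X_0$, each repeated according to its multiplicity.

\noindent
(i) For every $\mu\ge0$ we have, modulo $(s)^{\mu+1}$,
\begin{equation}\label{main1}
\sigma(t;s)\equiv c\,e^{-\cN(t;s)+\ell(t)+\gamma(t)}\,
\bigl\langle\varphi\wedge\chi(t)e^f,\ \Phi_{D_1}(f)\wedge\dots\wedge\Phi_{D_r}(f)\bigr\rangle ,
\end{equation}
where $c$ is a unit of $R$, $f$ is given by (\ref{jordan}), $\ell$ and $\gamma$ by (\ref{factor}), $\varphi$ by (\ref{phi}), $\chi(t)$ by (\ref{chi}) and $\Phi_{D_a}$ by (\ref{Phi}).

\noindent
(ii) Every Taylor coefficient of $\sigma(t;s)$ at $s=0$ is a finite sum of the form (\ref{shape}), with
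\[
Q(t)=-\cN(t;0)+\frac12\sum_{a=1}^rq_a(f),\qquad B_at=u_a(f).
\]

\noindent
(iii) Take $\mu=0$. Let $D$ be any divisor with $d_a\ge0$, $W\subset W_D$, $\Lambda\subset\Lambda_D$ and $\nu\Lambda_D\subset\Lambda_D$. Such divisors exist.
Let $\varphi_1,\dots,\varphi_m$ and $\chi_1,\dots,\chi_{d-m}$ be independent equations of $W$ in $W_D$ and of $\Lambda$ in $\Lambda_D$. Then, with a constant $c\neq0$,
\begin{equation}\label{main2}
\sigma(t;0)=c\,e^{-\cN(t;0)+\ell(t)}\,
\bigl\langle\varphi_1\wedge\dots\wedge\varphi_m\wedge\chi_1e^h\wedge\dots\wedge\chi_{d-m}e^h,\ \Phi_D(f)\bigr\rangle .
\end{equation}
\end{theorem}

\begin{proof}
(i) Substitute Proposition \ref{boson} into Theorem \ref{taurel}. This proves (\ref{main1}) in $R[[t]]$.
The left hand side is entire by Lemma \ref{conv}, and so is the right hand side by the following computation.

(ii) By the Laplace expansion the pairing is a finite sum, with coefficients in $R[t]$, of products of $r$ factors.
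The $a$-th factor is an iterated Laurent coefficient of $\Phi_{D_a}(f;p_1,\dots,p_{d_a})$ at some points $P_1,\dots,P_{d_a}$,
after multiplication by $e^{f(p_i)}$ for those $P_i$ which lie in $Y_\infty$.
The function $J_f$, or $J_f-f$ if $P_i\in Y_\infty$, is holomorphic at $P_i$ and linear in $t$. So by (\ref{Phi}) this factor equals
\[
e^{\frac12q_a(f)-J_f(Z)}\sum_I\pi_I(t)\,(\partial^I\sigma_a)\bigl(u_a(f)+u_a(Z)\bigr),\qquad Z=\sum P_i-D_a,
\]
with finitely many polynomials $\pi_I$. Since $\fm$ is nilpotent and $\gamma\equiv0$ mod $\fm$, the exponential in (\ref{main1}) is the product of
$e^{-\cN(t;0)}$, the exponential of a complex linear form, and an element of $R[t]$. Taking the coefficient of a monomial in $s$ gives (\ref{shape}).

(iii) For $\mu=0$ the matrix $\nu$ is strictly triangular. So $D$ is found by choosing $D_1,D_2,\dots$ large enough in turn.
As $\nu$ preserves $\Lambda_D$ and has zero diagonal, (\ref{action}) gives $\bra{\Lambda_D}\widetilde\nu=0$. By Lemma \ref{fock} (i), up to a constant,
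\[
\bra0e^{\widetilde\nu}=\bra{\Lambda_D}\psi^*(\chi_1\wedge\dots\wedge\chi_{d-m})e^{\widetilde\nu}
=\bra{\Lambda_D}\psi^*(\chi_1e^\nu\wedge\dots\wedge\chi_{d-m}e^\nu).
\]
This is (\ref{chi}) for the given $D$. Now use (i) and $\gamma=0$.
\end{proof}

\begin{remark}
The quantities $\ell$, $\gamma$, $\varphi$, $\chi(t)$ are obtained from the equations of the family by finitely many algebraic operations.
The constant $c$ is determined as follows. The proof of (i) applies with $\bra M$ in place of $\bra 0$ and with the same $c$.
Choose $M$ such that $\xi_M$ is a unit, and $D$ so large that $\bra M=\bra{\Lambda_D}\psi^*(\chi_M)$. Then $\xi_M=c\langle\varphi\wedge\chi_M,\Phi_D(0)\rangle$.
Notice also that $S^\circ$ was not used in the proof. With $r_j$ as in \S\ref{degen}, the formulas hold for the tau function of any data as in \S\ref{family},
including curves which cannot be smoothed and sheaves of higher rank.
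\end{remark}

\begin{cor}\label{unique}
Let $S$ be a disc and $\sigma(t;s)=s^k\sigma^{[k]}(t)+O(s^{k+1})$ with $\sigma^{[k]}\not\equiv0$. Let $s_i\to0$, $s_i\neq0$, and let $\cN_i$ be arbitrary polynomials of degree at most two.
If $e^{\cN_i(t)}\sigma(t;s_i)$ converges locally uniformly to a non-zero function, then the limit is $e^{\cN_\infty}\sigma^{[k]}$ with $\deg\cN_\infty\le2$.
Thus a non-zero renormalized limit always exists, is unique up to such a factor, and has the form (\ref{shape}).
\end{cor}

\begin{proof}
The integer $k$ exists by (\ref{smooth}), and $s^{-k}\sigma(t;s)\to\sigma^{[k]}(t)$. On a small ball where neither limit vanishes, $s_i^ke^{\cN_i}$ converges uniformly to a function without zeros.
Hence the polynomials $\cN_i+k\log s_i$ converge, for suitable branches of the logarithm.
\end{proof}

\begin{example}
Consider the degeneration of \cite{BEN}, in which $X_0$ is $y^2=(x-\alpha)^2\prod_{j=1}^{2g-1}(x-\alpha_j)$ and $F_0=\cO((g-1)\infty)$.
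Then $Y$ is hyperelliptic of genus $g-1$, $\nu=0$, and we take $\Delta=\cO((g-2)\infty)$ and $D=\infty$.
There is no $\chi_i$. The only $\varphi_i$ is the difference of the values of a function at the two points $p_\pm$ over the node.
To pass from half-differentials to functions we divide by the section of $\Delta$ with divisor $(g-2)\infty$.
The product of this section with $E(p,\infty)$ has the same zeros and multipliers as the derivative
$\sigma_\sharp(u(p))=\sigma_{A_1^{(g-1)}}(u(p))$ of \cite[\S4.3]{BEN}, so the two are proportional. Hence (\ref{main2}) reads
\[
\sigma(t;0)=c\,e^{-\cN(t;0)+\ell(t)+\frac12q(f)}\sum_{\epsilon=\pm}\epsilon\,e^{-J_f(p_\epsilon-\infty)}\,
\frac{\sigma(u(f)+u(p_\epsilon))}{\sigma_\sharp(u(p_\epsilon))},
\]
where the Abel map is based at $\infty$. Since $u(p_-)=-u(p_+)$, this is the two term formula of \cite{BEN}.
\end{example}

\section{The case of a double curve}

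In this section we evaluate (\ref{main2}) for the basic non-reduced degeneration. We take $\cN=0$.

\subsection{Residue formula}

Let $X_0$ be a ribbon on a non-singular connected curve $C$. This means that its local rings are isomorphic to $\cO_{C,P}[\eta]/(\eta^2)$ \cite{BE}. Let $F_0$ be invertible.
Then $Y=C\sqcup C$. We write sections as pairs $(w_1,w_2)$, and $\nu$ acts by $(w_1,w_2)\mapsto(0,\nu w_1)$ with a scalar germ $\nu$.
The first projection gives an exact sequence
\[
0\to\Delta(D_2)\to F_0\to\Delta(D_1)\to0,\qquad \deg D_1=-\deg D_2=k .
\]
The conormal bundle of $C$ in $X_0$ has degree $-2k$. We assume $k\ge1$.

The local splitting of $\cO_{X_0}$ and the splitting $A=K\oplus\fn$ differ by a derivation. So the stalk of $F_0$ at $P$ is
\begin{equation}\label{stalk}
\{(w_1,w_2)\ |\ w_1\in\Delta(D_1)_P,\ \ w_2+\cD_Pw_1\in\Delta(D_2)_P\},
\end{equation}
where $\cD_P$ is a differential operator of order at most one with meromorphic coefficients. We can take $\cD_P=0$ for all but finitely many $P$. Put
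\[
\nabla_P=e^{-f}\cD_Pe^f+\nu\quad(P\in C_\infty),\qquad \nabla_P=\cD_P\quad(P\notin C_\infty).
\]

\begin{theorem}\label{ribbon}
With a constant $c\ne0$,
\begin{multline*}
\sigma(t;0)=c\,e^{\ell(t)}\sum_{P_1,\dots,P_k\in C}\ \Res_{p_1=P_1}\cdots\Res_{p_k=P_k}\ \Phi_{-D_2}(-f;p_1,\dots,p_k)\\
\times\nabla_{P_1}\cdots\nabla_{P_k}\Phi_{D_1}(f;p_1,\dots,p_k),
\end{multline*}
where $\nabla_{P_i}$ acts on the variable $p_i$.
\end{theorem}

\begin{proof}
Put $f=0$ near the points outside $C_\infty$. We may assume that $t\mapsto u(f)$ is surjective, by adjoining times with $\nu_i=0$ and setting them to zero at the end.
Apply Theorem \ref{main} (iii) to $D=(D_1,D_2+Z)$, with $Z$ a large effective divisor of degree $l$.
The forms in (\ref{main2}) are the coordinates of the map
\[
\rho(w_1,w_2)=\bigl(e^f(w_2+\nabla_Pw_1)\bigr)_P\in T=\Delta(D_2+Z)/\Delta(D_2),\qquad \dim T=l .
\]
So the pairing equals $\rho(\Phi_{D_1}(f))\wedge\Psi$, where $\Psi=\rho(\Phi_{D_2+Z}(f))\in\bigwedge^{l-k}T$. Here scalars are extended to the fraction field of $\C[[t]]$.

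In each variable $\Phi_{-D_2}(-f)$ defines a linear form on $T$, by the rule $w^*\mapsto\sum_P\Res_P(e^{-f}w^*\,\cdot\,)$.
This gives $\Psi^*\in\bigwedge^kT^*$. We have to show that
\begin{equation}\label{dual}
\lambda\wedge\Psi={\rm const}\cdot\langle\Psi^*,\lambda\rangle\qquad\text{for all }\lambda\in{\textstyle\bigwedge^k}T,
\end{equation}
with a non-zero constant independent of $t$.

First take $0\le Z'\le Z$ of degree $k$, and let $\lambda$ generate $\bigwedge^k(\Delta(D_2+Z')/\Delta(D_2))$.
By Lemma \ref{descent} the two sides are non-zero constant multiples of $\Phi_{D_2+Z'}(f)$ and $\Phi_{-D_2-Z'}(-f)$.
These divisors have degree zero. By (\ref{Phi}) and the parity of $\sigma$ the two functions agree up to sign, and they are non-zero because $u(f)$ is surjective.
In particular $\Psi\neq0$ and $\Psi^*\ne0$.

Next let $T_1\subset T$ and $T_2\subset T^*$ be the smallest subspaces with $\Psi\in\bigwedge^{l-k}T_1$ and $\Psi^*\in\bigwedge^kT_2$.
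By the residue theorem on $C$ they annihilate each other. Their dimensions are at least $l-k$ and $k$, hence exactly these numbers.
So the two linear forms in (\ref{dual}) are proportional, and we have just computed the ratio.
\end{proof}

\subsection{Genus three degenerate formula}

Let $F(x)=x^3-\frac{g_2}4x-\frac{g_3}4$ have distinct roots $x_1,x_2,x_3$, and let $G(x)=G_0+G_1x+G_2x^2$. For small $\epsilon$ consider the non-singular quartic
\begin{equation}\label{quartic}
y^4=F(x)+\epsilon\,G(x)\,y ,
\end{equation}
with the local coordinate $v$ at $\infty$ given by $x=v^{-4}$, $y=v^{-3}(1+O(v))$.
Let $\sigma^{(3)}(t_1,t_2,t_5)$ be its sigma function for the sheaf $\cO(2\infty)$, the basis $e_i=v^{i-2}$ and $h=t_1v^{-1}+t_2v^{-2}+t_5v^{-5}$.
We use the frame of monomials $1,y,x,y^2,xy,\dots$, so that
\begin{equation}\label{lead}
\sigma^{(3)}=s_{(3,1,1)}+\cdots=t_5-t_1t_2^2+\tfrac1{20}t_1^5+\cdots .
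\end{equation}
If $t_i$ has weight $i$, the coefficient of a monomial of weight $5+j$ is a polynomial of weight $j$ in $g_2,g_3,\epsilon G_0,\epsilon G_1,\epsilon G_2$, whose weights are $8,12,9,5,1$.

In the variables $w=y^2$, $\eta=\epsilon y$, $s=\epsilon^2$ the curve (\ref{quartic}) becomes
\[
w^2=F(x)+\eta\,G(x),\qquad \eta^2=s\,w .
\]
Let $[i]\in\{0,1\}$ be the parity of $i$. We complete this family at infinity by the ring spanned by $\epsilon^{[i]}v^i$, $i\ge0$.
Then $X_0$ is a ribbon on the elliptic curve $C:w_0^2=F(x)$. Let $\cF$ be the structure sheaf twisted by $v^{-2}$ at infinity, and take
\[
e_i=\epsilon^{[i]}v^{i-2},\qquad h=\epsilon t_1v^{-1}+t_2v^{-2}+\epsilon t_5v^{-5},
\]
with the frame $1,\eta,x,w,x\eta,\dots$. A diagonal change of the basis $e_i$ only rescales the tau function.
The leading Maya diagram is obtained from $\Z_{<0}$ by replacing $-3$ with $2$, and therefore
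\begin{equation}\label{scale}
\sigma(t;s)=\epsilon^{-1}\sigma^{(3)}(\epsilon t_1,t_2,\epsilon t_5).
\end{equation}

Let us find the data (\ref{stalk}). Uniformize $C$ by $x=\wp(p)$, $w_0=-\frac12\wp'(p)$, and trivialize the odd characteristic $\Delta$ by $\sqrt{\rmd p}$.
Below $\sigma(\cdot)$, $\zeta$, $\wp$ are the Weierstrass functions, and $E(p,p')=\sigma(p-p')$.
We write a section as $w_1+\eta w_2$. At $s=0$ the Jordan decomposition of $w$ is $w=w_0+\eta G/(2w_0)$. So the elements of $W$ are given by
\[
w_1=a(x)+b(x)w_0,\qquad w_2=\frac{b(x)G(x)}{2w_0}+(\text{a polynomial in }x,w_0),
\]
with polynomials $a,b$. At the half period $\omega_i$ over $x_i$ we have $\partial_px=0$ and $\partial_pw_0=-F'(x_i)$. Hence
\[
\cD_{\omega_i}=-\frac{G(x_i)}{2F'(x_i)^2}\,\frac1{p-\omega_i}\,\partial_p ,
\]
and $\cD_P=0$ at the other finite points. At $p=0$ we have $v^2=p+O(p^5)$ and $\epsilon v=\eta\,(p^2+O(p^6))$.
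Thus $\Lambda=p^{-1}\C[[p]]\oplus\eta\,p\,\C[[p]]$. This gives $D_1=\infty$, $D_2=-\infty$, $k=1$, $\cD_\infty=0$ and
\[
f=\frac{t_2}p+O(p^3),\qquad \nu=\frac{t_5}p+t_1p+O(p^3).
\]
By (\ref{uJq}) we have $u(f)=t_2$, $J_f(p)=t_2\zeta(p)$, $J_f(\infty)=0$ and $q(f)=0$. So
\[
\Phi^\pm(p):=\Phi_\infty(\pm f;p)=e^{\mp t_2\zeta(p)}\frac{\sigma(p\pm t_2)}{\sigma(p)} .
\]
The addition theorems give $\Phi^-\Phi^+=\sigma(t_2)^2(\wp(t_2)-\wp(p))$ and
\[
\partial_p\log\Phi^+(\omega_i)=t_2x_i+\zeta(t_2)+\frac{\wp'(t_2)}{2(\wp(t_2)-x_i)} .
\]
Adding the four residues in Theorem \ref{ribbon} we arrive at

\begin{prop}
Put $m_j=\sum_{i=1}^3x_i^jG(x_i)/F'(x_i)^2$. Then
\begin{multline}\label{g3}
\lim_{\epsilon\to0}\epsilon^{-1}\sigma^{(3)}(\epsilon t_1,t_2,\epsilon t_5)\\
=\sigma^2\Bigl(t_5\wp-t_1-\frac{m_0}2\bigl(\wp\zeta+\tfrac12\wp'\bigr)-\frac{m_1}2(t_2\wp-\zeta)+\frac{m_2}2t_2\Bigr),
\end{multline}
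where $\sigma$, $\zeta$, $\wp$, $\wp'$ are evaluated at $t_2$.
\end{prop}

\begin{proof}
The computation above proves (\ref{g3}) up to the factor $c\,e^{\ell(t)}$. The right hand side is $t_5$ plus terms of degree at least three.
By (\ref{lead}) and (\ref{scale}) the left hand side contains $t_5$ with coefficient one and has degree at most one in $(t_1,t_5)$.
It has no term $t_2t_5$, since there is no monomial of weight two in $g_2,g_3$. Hence $c=1$ and $\ell=0$.
\end{proof}

\begin{remark}
The factor $\sigma^2$ in (\ref{g3}) reflects the multiplicity two of $C$. At $t_1=t_5=0$ the right hand side begins with
$\frac16G_2t_2^3-\frac1{15}G_1t_2^5$. This agrees with Sato's expansion of the left hand side. There the first term comes from the partition $(3,1^3)$, with
Pl\"ucker coordinate $\epsilon G_2/2$. The second comes from $(3,3,2,2)$ and $(3,1^7)$, whose coordinates are $\epsilon G_1/2$ to first order in $\epsilon$.
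\end{remark}

\end{document}
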